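\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\T}{\mathsf{t}}
\newcommand{\F}{\mathsf{f}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\dn}[1]{\mathsf{#1}{\downarrow}}
\newcommand{\up}[1]{\mathsf{#1}{\uparrow}}
\newcommand{\sys}[1]{\mathsf{#1}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\by}[1]{\xrightarrow{\,#1\,}}
\newcommand{\irule}[3]{#1\;\dfrac{#2}{#3}}

\title{Locality and Decomposition for Classical Logic\\ by Counting Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
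Br\"unnler showed that classical propositional and predicate logic have deep
inference systems in which identity, cut, weakening and contraction are
atomic, the cut is admissible, and every derivation can be arranged in seven
phases. We give a short proof of all this. Attach to each atom occurrence of a
formula a natural number, its number of copies. The medial rules add these
numbers. The reduction of contraction to atoms is the case $1+1=2$, and the
textbook completeness argument, run on weighted formulae, yields all seven
phases at once. The proof permutes no rules and assumes no cut elimination or
completeness theorem.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Contraction lets a proof use a formula several times, and weakening lets it
ignore one. In the calculus of structures \cite{Gug07}, where rules act at any
depth, both can be confined to atoms. With square brackets for disjunction and
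$\F$ for false, they become
\[
\irule{\dn{ac}}{[a,a]}{a}\qquad\text{and}\qquad\irule{\dn{aw}}{\;\F\;}{a}\quad.
\]
Read upwards, these rules merely choose how many copies of an atom are
available. Br\"unnler \cite{Bru03}, building on his work with Tiu \cite{BT01},
showed that this is enough for classical logic, and that all such choices can
be made at the two ends of a derivation. His result, for the propositional
system $\sys{SKS}$ and the first-order system $\sys{SKSq}$, has three parts.
\begin{enumerate}
\item \emph{Atomicity}: the systems with atomic identity, cut, weakening and
contraction derive exactly what the systems with the general rules derive.
\item \emph{Cut admissibility}: the systems are sound, and they are complete
even without the cut and the other up-rules.
\item \emph{Decomposition}: every derivation can be replaced by one in which
each of the six atomic rules has a phase of its own, three at the top and three
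at the bottom, with the remaining rules in between.
\end{enumerate}

The first part is a short induction, and most of the work goes into the other
two. In \cite{Bru03} the second is proved by translating to the sequent calculus
and back, with Gentzen's cut elimination theorem in between; there is also a
semantic proof for the propositional case. The third uses the second, together
with three separate procedures. Contractions are permuted down and turned
around at a cut. Weakenings are moved alternately up and down, which calls for
a termination argument. Identities and cuts are brought to the surface by
auxiliary rules and then permuted outwards.

Can the normal form be written down directly instead? We show that it can. Let
$A^v$ be the formula $A$ with each atom occurrence replaced by a disjunction of
as many copies as the \emph{weight} $v$ prescribes. The medial rules give a
derivation
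\[
[A^v,A^w]\longrightarrow A^{v+w}.
\]
So wherever a completeness proof would contract two formulae, we add their
weights, and wherever it would weaken, we assign weight zero. The outcome is
that every valid formula, suitably weighted, has a proof without contraction,
weakening or cut, and with all identities at the top. The contraction and
weakening phases are then read off from the weights. Nothing needs to be moved,
and the translations, Gentzen's theorem and the three procedures all drop out.

The ingredients have a history. The inductions in Lemmas~\ref{lem:id}
and~\ref{lem:add} are those that reduce identity and contraction to atoms in
\cite{BT01,Bru03}; we apply the second to two differently weighted copies of a
formula. The derivation of medial from the general rules is also taken from
there, as is the use of a switch and a cut to turn a proof of an implication
into a derivation. Combining formulae of a common shape appears in Miller's
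merging of expansion trees \cite{Mil87} and in the merge contractions of Aler
Tubella, Guglielmi and Ralph \cite{AGR17}. Hughes \cite{Hug06} proves
completeness semantically for combinatorial proofs, which likewise keep a
linear part separate from copying and erasing. Our countermodel is Hintikka's,
as presented by Smullyan \cite{Smu68}. What we contribute is the choice of
weighted provability as the invariant of the completeness proof, which makes
decomposition a by-product of that proof.

Later work reaches decomposition theorems with more machinery, and extracts more
information. For propositional logic it uses atomic flows and the removal of
cycles \cite{GG08,AGR17}, or a graph criterion for medial \cite{Str07}. For
predicate logic the closest work is that of Hughes, Stra\ss burger and Wu
\cite{HSW21}, who pass through the sequent calculus to split a proof into a
linear part and a part that contracts and weakens. The recent account
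\cite{Str26} also obtains cut-free completeness by simulating a sequent system.
We use no result of these papers.

Section~\ref{sec:cos} fixes the notation. Section~\ref{sec:prop} proves the
three parts for propositional logic, in the order listed above.
Section~\ref{sec:pred} has the same outline and supplies the quantifier cases.

\section{The Calculus of Structures}\label{sec:cos}

\begin{Definition}
\emph{Atoms} come in complementary pairs $a,\bar a$. \emph{Formulae} are given
by
\[
A ::= \F \mid \T \mid a \mid [A,A] \mid (A,A),
\]
where $\F$ and $\T$ are the \emph{units} false and true, $[A,B]$ is disjunction
and $(A,B)$ is conjunction. The negation $\bar A$ is defined by the De Morgan
laws. A \emph{structure} is a formula taken modulo the congruence $=$ generated
by associativity and commutativity of both connectives and by
\[
[\F,A]=A,\qquad (\T,A)=A,\qquad [\T,\T]=\T,\qquad (\F,\F)=\F .
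\]
We drop nested brackets, and the empty disjunction is $\F$. To apply an
operation on formulae to a structure, we pick any formula representing it.
\end{Definition}

\begin{Definition}
An \emph{inference rule} is written with its premise above its conclusion. It
allows us to rewrite an instance of the premise to the matching instance of the
conclusion, at any position in a structure. A \emph{derivation} is a finite,
possibly empty, sequence of such steps, and a \emph{proof} is a derivation that
starts from $\T$. We write
\[
T\by{X}R
\]
if some derivation from $T$ to $R$ uses only rules in the set $X$. A rule is
\emph{derivable} for $X$ if each of its steps can be replaced by such a
derivation. Systems $X$ and $Y$ are \emph{strongly equivalent} if the relations
$\by{X}$ and $\by{Y}$ coincide. Rules are \emph{admissible} for $X$ if adding
them to $X$ makes no further structure provable.
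\end{Definition}

\begin{Definition}
The \emph{dual} of a rule from $T$ to $R$ is the rule from $\bar R$ to
$\bar T$. The dual of a \emph{down-rule} $\rho{\downarrow}$ is the
\emph{up-rule} $\rho{\uparrow}$.
\end{Definition}

Two facts are used throughout. A derivation can be carried out inside any
larger structure. And negating a derivation from $T$ to $R$ and reading it
backwards gives a derivation from $\bar R$ to $\bar T$ by the dual rules.

\section{Propositional Logic}\label{sec:prop}

\subsection{The Systems}

System $\sys{KS}$ consists of \emph{atomic identity}, \emph{atomic weakening},
\emph{atomic contraction}, \emph{switch} and \emph{medial}:
\begin{gather*}
\irule{\dn{ai}}{\T}{[a,\bar a]}\qquad\quad
\irule{\dn{aw}}{\;\F\;}{a}\qquad\quad
\irule{\dn{ac}}{[a,a]}{a}\\[1.5ex]
\irule{\s}{([R,U],T)}{[(R,T),U]}\qquad\quad
\irule{\m}{[(R,U),(T,V)]}{([R,T],[U,V])}\quad.
\end{gather*}
System $\sys{KSg}$ consists of switch and the general rules
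\[
\irule{\dn{i}}{\T}{[R,\bar R]}\qquad\quad
\irule{\dn{w}}{\;\F\;}{R}\qquad\quad
\irule{\dn{c}}{[R,R]}{R}\quad.
\]
Adding the duals of all rules gives $\sys{SKS}$ and $\sys{SKSg}$. Switch and
medial are their own duals. The rule $\up{i}$ is the \emph{cut}, and $\up{ai}$
is the \emph{atomic cut}.

All these systems are \emph{sound}: if there is a derivation from $T$ to $R$,
then $T$ implies $R$. Indeed, the equations are logical equivalences, each
premise implies its conclusion, and both connectives are monotone.

\subsection{Reduction to Atomic Form}

\begin{Definition}\label{def:lin}
Let $\Lin=\{\s,\m\}$. We write $\vdash R$, and say that $R$ has a \emph{linear
proof}, if
\[
\T\by{\dn{ai}}I\by{\Lin}R\qquad\text{for some structure }I.
\]
\end{Definition}

A linear proof stays linear when it is extended by rules of $\Lin$.

\begin{Lemma}\label{lem:and}
If $\vdash[U,P]$ and $\vdash[V,Q]$, then $\vdash[U,V,(P,Q)]$.
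\end{Lemma}

\begin{proof}
Run the two proofs side by side and append two switches:
\[
\T=(\T,\T)\by{\dn{ai}}(I,J)\by{\Lin}([U,P],[V,Q])
\by{\s}[U,(P,[V,Q])]\by{\s}[U,V,(P,Q)].\qedhere
\]
\end{proof}

\begin{Lemma}[Identity]\label{lem:id}
For each formula $A$ there is a structure $J$ with
\[
\T\by{\dn{ai}}J\by{\s}[\bar A,A]
\qquad\text{and, dually,}\qquad
(A,\bar A)\by{\s}\bar J\by{\up{ai}}\F .
\]
\end{Lemma}

\begin{proof}
We use induction on the size of $A$. Units and atoms are immediate. Otherwise,
exchanging $A$ and $\bar A$ if necessary, $A$ is a conjunction $(B,C)$. The
construction of Lemma~\ref{lem:and}, which adds only switches, combines the
proofs of $[\bar B,B]$ and $[\bar C,C]$ into one of $[\bar B,\bar C,(B,C)]$.
\end{proof}

\begin{Definition}
A \emph{weight} $v$ on a formula $A$ assigns a number $n\geq0$ to each atom
occurrence in $A$. The formula $A^v$ results from replacing each occurrence $a$
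by the disjunction $[a,\dots,a]$ of $n$ copies, which is $\F$ when $n=0$.
Weights are added pointwise, and a number stands for the constant weight. The
restriction of $v$ to a subformula is again called $v$.
\end{Definition}

We get back from $A^v$ to $A$ by using $\dn{aw}$ at the occurrences of weight
$0$ and $\dn{ac}$ at those of weight at least $2$. These are different
occurrences, so
\begin{equation}\label{eq:back}
A^v\by{\dn{aw}}\cdot\by{\dn{ac}}A
\qquad\text{and}\qquad
A^v\by{\dn{ac}}\cdot\by{\dn{aw}}A .
\end{equation}

\begin{Lemma}[Addition]\label{lem:add}
For each formula $A$ and all weights $v,w$ on $A$,
\[
\F\by{\s}A^0\qquad\text{and}\qquad[A^v,A^w]\by{\m}A^{v+w}.
\]
\end{Lemma}

\begin{proof}
The formula $A^0$ has no atoms, so the equations reduce it to $\F$ or to $\T$.
In the second case use $\F=([\T,\T],\F)\by{\s}[(\T,\F),\T]=\T$.

For the sum we use induction on $A$. If $A$ is a unit or an atom, the two sides
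are equal structures. If $A$ is $[B,C]$ or $(B,C)$, take the corresponding step
\begin{align*}
\bigl[[B^v,C^v],[B^w,C^w]\bigr]&\;=\;\bigl[[B^v,B^w],[C^v,C^w]\bigr],\\
\bigl[(B^v,C^v),(B^w,C^w)\bigr]&\by{\m}\bigl([B^v,B^w],[C^v,C^w]\bigr),
\end{align*}
and apply the induction hypothesis to $B$ and $C$.
\end{proof}

\begin{Theorem}[Atomicity]\label{thm:atomic}
Identity $\dn{i}$ is derivable for $\{\dn{ai},\s\}$, weakening $\dn{w}$ for
$\{\dn{aw},\s\}$, and contraction $\dn{c}$ for $\{\dn{ac},\m\}$. The dual
statements hold for the up-rules. Moreover, $\sys{KS}$ is strongly equivalent
to $\sys{KSg}$, and $\sys{SKS}$ to $\sys{SKSg}$.
\end{Theorem}

\begin{proof}
Identity is Lemma~\ref{lem:id}. Lemma~\ref{lem:add} gives
\[
\F\by{\s}A^0\by{\dn{aw}}A
\qquad\text{and}\qquad
[A,A]=[A^1,A^1]\by{\m}A^2\by{\dn{ac}}A .
\]
Conversely, the atomic rules are instances of the general ones. Medial rewrites
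a structure $[P,Q]$ to a structure $W$ that can be reached by weakenings both
from $P$ and from $Q$, so it is derivable as
$[P,Q]\by{\dn{w}}[W,W]\by{\dn{c}}W$. The rest follows by duality.
\end{proof}

\begin{Remark}
In \cite[Theorems 3.23 and 4.14]{Bru03} weakening is said to be derivable for
$\{\dn{aw}\}$ alone. Our proof gives this whenever $A^0=\F$, in particular when
$\T$ does not occur in $A$. When $A^0=\T$, a further rule is unavoidable:
neither $\dn{aw}$ nor an equation changes the truth value of $A^0$, so they
cannot lead from $\F$ to $A$. The strong equivalences are not affected.
\end{Remark}

\subsection{Completeness and Admissibility of the Up-Rules}

\begin{Definition}
A \emph{sequent} $\Gamma$ is a finite multiset of formulae, read as their
disjunction. A weight $v$ on $\Gamma$ consists of a weight on each member, and
$\Gamma^v$ is the disjunction of the weighted members. We call $\Gamma$
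\emph{good} if $\vdash\Gamma^v$ for some weight $v$, and \emph{bad} otherwise.
\end{Definition}

Lemma~\ref{lem:add} applies to sequents, since it applies to their
disjunctions.

\begin{Lemma}\label{lem:good}
Good sequents have the following closure properties.
\begin{enumerate}
\item[(a)] The sequents $\Gamma,\T$ and $\Gamma,a,\bar a$ are good.
\item[(b)] If $\Gamma,A,B$ is good, so is $\Gamma,[A,B]$.
\item[(c)] If $\Gamma,A$ and $\Gamma,B$ are good, so is $\Gamma,(A,B)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), start from $\vdash[\F,\T]$ or $\vdash[\F,a,\bar a]$ and continue with
$\F\by{\s}\Gamma^0$. For (b), keep the weight and the proof. For (c), let
$\vdash[\Gamma^v,A^v]$ and $\vdash[\Gamma^w,B^w]$. Lemma~\ref{lem:and} gives
$\vdash[\Gamma^v,\Gamma^w,(A^v,B^w)]$, and Lemma~\ref{lem:add} then gives
$\vdash[\Gamma^{v+w},(A^v,B^w)]$.
\end{proof}

\begin{Lemma}\label{lem:valid}
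Every valid sequent is good.
\end{Lemma}

\begin{proof}
We use induction on the number of connectives. If $\Gamma,[A,B]$ is valid, so
is $\Gamma,A,B$, and (b) applies. If $\Gamma,(A,B)$ is valid, so are $\Gamma,A$
and $\Gamma,B$, and (c) applies. A valid sequent of atoms and units contains
$\T$ or a complementary pair, and (a) applies.
\end{proof}

\begin{Theorem}[Cut Admissibility]\label{thm:cut}
Every valid structure $R$ has a proof of the form
\[
\T\by{\dn{ai}}\cdot\by{\Lin}\cdot\by{\dn{aw}}\cdot\by{\dn{ac}}R,
\]
and also one with the last two phases exchanged. Hence $\sys{KS}$,
$\sys{KSg}$, $\sys{SKS}$ and $\sys{SKSg}$ all prove exactly the valid
structures, and the up-rules are admissible for $\sys{KS}$ and $\sys{KSg}$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:valid}, $\vdash R^v$ for some $v$. Continue this proof
by~\eqref{eq:back}. The other claims follow from soundness and
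Theorem~\ref{thm:atomic}.
\end{proof}

\begin{Example}
Let $N$ be $[\bar a,\bar b]$ and consider the sequent $(a,b),(N,N)$, used in
\cite{Bru03b} against atomic contraction in the sequent calculus. Applying
Lemma~\ref{lem:and} to two copies of $\vdash[(a,b),N]$ gives
$\vdash[(a,b),(a,b),(N,N)]$, and one medial gives
$\vdash[([a,a],[b,b]),(N,N)]$. So the sequent is good, with weight $2$ on $a$
and $b$ and weight $1$ elsewhere.
\end{Example}

\subsection{Decomposition of Derivations}

\begin{Theorem}[Decomposition]\label{thm:dec}
If $T$ implies $R$, in particular if $T\by{\sys{SKS}}R$, then there is a
derivation
\[
T\by{\up{ac}}T_1\by{\up{aw}}T_2\by{\dn{ai}}T_3\by{\s,\m}
R_3\by{\up{ai}}R_2\by{\dn{aw}}R_1\by{\dn{ac}}R .
\]
The same holds for any other order of the first three phases and any other
order of the last three.
\end{Theorem}

\begin{proof}
The sequent $\bar T,R$ is valid, so by Lemma~\ref{lem:valid} there are $v$ and
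$I$ with
\[
\T\by{\dn{ai}}I\by{\Lin}[\bar P,R^v],
\qquad\text{where $\bar P$ is $(\bar T)^v$.}
\]
Thus $P$ is $T$ with each atom occurrence of weight $n$ replaced by a
conjunction of $n$ copies, which is $\T$ when $n=0$. Let $J$ be given by
Lemma~\ref{lem:id} for $P$. The middle phase is
\begin{equation}\label{eq:middle}
(P,I)\by{\Lin}(P,[\bar P,R^v])\by{\s}[(P,\bar P),R^v]\by{\s}[\bar J,R^v].
\end{equation}
We reach its premise from $T=(T,\T)$ by using
\begin{itemize}
\item $\up{ac}$ at the occurrences in $T$ of weight at least $2$,
\item $\up{aw}$ at the occurrences in $T$ of weight $0$, and
\item $\dn{ai}$ to turn the extra conjunct $\T$ into $I$.
\end{itemize}
These three tasks concern disjoint parts of $(T,\T)$, so they can be done in
any order. In the same way, we go from $[\bar J,R^v]$ to $[\F,R]=R$ by using
$\up{ai}$ to turn $\bar J$ into $\F$, and $\dn{aw}$ and $\dn{ac}$ as
in~\eqref{eq:back}. These tasks also concern disjoint parts.
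\end{proof}

The displayed order is that of \cite[Theorem 3.37]{Bru03}. Putting outermost
the identities and cuts, the contractions, or the weakenings gives Theorems
3.31, 3.33 and 3.36 of that paper. Its Theorems 3.32 and 3.34, on proofs in
$\sys{KS}$, are contained in Theorem~\ref{thm:cut}.

\section{Predicate Logic}\label{sec:pred}

\begin{Definition}
Atoms are now the expressions $p(\tau_1,\dots,\tau_k)$, for a predicate symbol
$p$ and first-order terms $\tau_i$, together with their negations. Formulae may
also have the forms $\exists xA$ and $\forall xA$, which negation exchanges. We
identify formulae that differ only in the names of bound variables, and
$A[x/\tau]$ denotes capture-avoiding substitution. Structures obey the further
equations
\[
\forall xA=\exists xA=A\qquad\text{if $x$ is not free in $A$.}
\]
\end{Definition}

Free variables are allowed. Validity and implication refer to all models and
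all assignments.

\subsection{The Systems}

The quantifier rules are
\begin{gather*}
\irule{\dn{u}}{\forall x[R,T]}{[\forall xR,\exists xT]}\qquad\quad
\irule{\dn{n}}{R[x/\tau]}{\exists xR}\\[1.5ex]
\irule{\dn{l_1}}{[\exists xR,\exists xT]}{\exists x[R,T]}\qquad\quad
\irule{\dn{l_2}}{[\forall xR,\forall xT]}{\forall x[R,T]}\quad.
\end{gather*}
System $\sys{KSq}$ is $\sys{KS}$ with all four, and $\sys{KSgq}$ is
$\sys{KSg}$ with $\dn{u}$ and $\dn{n}$. Adding the duals gives $\sys{SKSq}$ and
$\sys{SKSgq}$. As in \cite{Bru03}, a rule may be applied below quantifiers that
bind variables of the rewritten part. Soundness holds as before, since the
quantifiers are monotone too.

From now on
\[
\Lin=\{\s,\m,\dn{u},\dn{n},\dn{l_1},\dn{l_2}\}.
\]
With this change, linear proofs, weights and good sequents are defined as
before. Lemma~\ref{lem:and} and the derivations~\eqref{eq:back} are unaffected.

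\subsection{Reduction to Atomic Form}

\begin{Lemma}\label{lem:all}
If $\vdash[U,P]$, then $\vdash[\exists xU,\forall xP]$.
\end{Lemma}

\begin{proof}
Run the given proof below a quantifier:
\[
\T=\forall x\,\T\by{\dn{ai}}\forall xI\by{\Lin}\forall x[U,P]
\by{\dn{u}}[\exists xU,\forall xP].\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:predbasic}
Lemma~\ref{lem:id} holds in predicate logic if $\dn{u}$ is allowed next to $\s$
in the first derivation, and $\up{u}$ in the second. Lemma~\ref{lem:add} holds
if $\dn{l_1}$ and $\dn{l_2}$ are allowed next to $\m$.
\end{Lemma}

\begin{proof}
Up to exchanging $A$ and $\bar A$, the new case in Lemma~\ref{lem:id} is
$\forall xB$. Apply the construction of Lemma~\ref{lem:all}, which adds only
$\dn{u}$, to the proof of $[\bar B,B]$.

In Lemma~\ref{lem:add}, $A^0$ still equals a unit, since all its quantifiers
are vacuous. In the two new cases of the induction, take the step
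\[
[\exists xB^v,\exists xB^w]\by{\dn{l_1}}\exists x[B^v,B^w]
\qquad\text{or}\qquad
[\forall xB^v,\forall xB^w]\by{\dn{l_2}}\forall x[B^v,B^w]
\]
and apply the induction hypothesis to $B$.
\end{proof}

\begin{Theorem}[Atomicity]\label{thm:predatomic}
Identity $\dn{i}$ is derivable for $\{\dn{ai},\s,\dn{u}\}$, weakening $\dn{w}$
for $\{\dn{aw},\s\}$, and contraction $\dn{c}$ for
$\{\dn{ac},\m,\dn{l_1},\dn{l_2}\}$. The dual statements hold for the up-rules.
Moreover, $\sys{KSq}$ is strongly equivalent to $\sys{KSgq}$, and $\sys{SKSq}$
to $\sys{SKSgq}$.
\end{Theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:atomic} with Lemma~\ref{lem:predbasic}.
The argument that derives medial from $\dn{w}$ and $\dn{c}$ applies word for
word to $\dn{l_1}$ and $\dn{l_2}$.
\end{proof}

\subsection{Completeness and Admissibility of the Up-Rules}

Properties (a)--(c) of Lemma~\ref{lem:good} keep their proofs. We need three
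more.

\begin{Lemma}\label{lem:predgood}
Good sequents also have the following closure properties.
\begin{enumerate}
\item[(d)] If $\Gamma,A[x/\tau]$ is good, so is $\Gamma,\exists xA$.
\item[(e)] If $\Gamma,A$ is good and $x$ is not free in $\Gamma$, then
$\Gamma,\forall xA$ is good.
\item[(f)] If $\Gamma,A,A$ is good, so is $\Gamma,A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (d), the atom occurrences of $A[x/\tau]$ correspond to those of $A$, and
$(A[x/\tau])^v$ is $A^v[x/\tau]$. One step of $\dn{n}$ rewrites this to
$\exists xA^v$. For (e), Lemma~\ref{lem:all} turns $\vdash[\Gamma^v,A^v]$ into
$\vdash[\exists x\,\Gamma^v,\forall xA^v]$. Weighting creates no free
variables, so $\exists x\,\Gamma^v=\Gamma^v$. For (f), add the weights on the
two copies of $A$ by Lemma~\ref{lem:predbasic}.
\end{proof}

\begin{Lemma}\label{lem:predvalid}
Every valid sequent of predicate logic is good.
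\end{Lemma}

\begin{proof}
Let $\Gamma_0$ be bad; we construct a countermodel. Work with the function and
predicate symbols of $\Gamma_0$ and a countably infinite set of variables. Fix
a sequence $\langle C_n,\tau_n\rangle_{n\geq0}$ in which every pair of a
formula and a term occurs infinitely often.

We define bad sequents $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$. If $C_n$ is
a unit or an atom, or is not a member of $\Gamma_n$, let
$\Gamma_{n+1}=\Gamma_n$. Otherwise $\Gamma_n,C_n$ is bad by (f). By (b), (c),
(d) and (e), respectively, we then get a bad sequent $\Gamma_{n+1}$ by adding
to $\Gamma_n$
\begin{itemize}
\item both $A$ and $B$, if $C_n$ is $[A,B]$;
\item a suitable one of $A$ and $B$, if $C_n$ is $(A,B)$;
\item the formula $A[x/\tau_n]$, if $C_n$ is $\exists xA$;
\item the formula $A$, if $C_n$ is $\forall xA$, with $x$ renamed so that it is
not free in $\Gamma_n$.
\end{itemize}
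Let $H$ be the set of formulae that belong to some $\Gamma_n$. By (a), $H$
contains neither $\T$ nor a complementary pair of atoms.

Take the model whose elements are the terms, with function symbols and
variables interpreted so that each term denotes itself. Declare an unnegated
atom true exactly when its negation is in $H$. Then all atoms and units in $H$
are false. By construction, $H$ contains both disjuncts of each of its
disjunctions, a conjunct of each of its conjunctions, every instance of each of
its existential formulae, and an instance of each of its universal formulae. By
induction on the number of connectives and quantifiers, every formula in $H$ is
false. So $\Gamma_0$ is not valid.
\end{proof}

\begin{Theorem}[Cut Admissibility]\label{thm:predcut}
Every valid structure of predicate logic has proofs of the two forms in
Theorem~\ref{thm:cut}. Hence $\sys{KSq}$, $\sys{KSgq}$, $\sys{SKSq}$ and
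$\sys{SKSgq}$ all prove exactly the valid structures, and all up-rules are
admissible for $\sys{KSq}$ and $\sys{KSgq}$.
\end{Theorem}

\begin{proof}
Combine Lemma~\ref{lem:predvalid} with~\eqref{eq:back}. The other claims follow
from soundness and Theorem~\ref{thm:predatomic}.
\end{proof}

\subsection{Decomposition of Derivations}

\begin{Theorem}[Decomposition]\label{thm:preddec}
Let $\Lin^*$ consist of the rules in $\Lin$ and their duals. If $T$ implies
$R$, in particular if $T\by{\sys{SKSq}}R$, then there is a derivation
\[
T\by{\up{ac}}T_1\by{\up{aw}}T_2\by{\dn{ai}}T_3\by{\Lin^*}
R_3\by{\up{ai}}R_2\by{\dn{aw}}R_1\by{\dn{ac}}R .
\]
The same holds for any other order of the first three phases and any other
order of the last three.
\end{Theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:dec}, taking $v$ and $I$ from
Lemma~\ref{lem:predvalid} and $J$ from Lemma~\ref{lem:predbasic}. The only
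change is that the last arrow in~\eqref{eq:middle} may use $\up{u}$ as well as
$\s$.
\end{proof}

Theorems~\ref{thm:predcut} and~\ref{thm:preddec} contain all the statements of
\cite[Theorem 4.18]{Bru03}. The proof shows a little more: the middle phase
never needs $\up{n}$, $\up{l_1}$ or $\up{l_2}$.

\section{Conclusions}

The induction that makes contraction atomic also adds weights. Once that is
noticed, a single completeness argument gives cut admissibility and all the
decomposition theorems of \cite{Bru03}, for propositional and for predicate
logic. The outer phases do not interfere with each other because each atom
occurrence has just one weight: it is erased, kept or copied.

The argument uses a given derivation only through the implication that it
establishes. It therefore does not preserve the flow of atoms, and it gives no
bound on the size of the new derivation in terms of the old one. The theorems
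of \cite{Bru03} assert neither, and for such questions the syntactic methods of
\cite{GG08,AGR17} remain the appropriate tools. Semantics can be dispensed with
when a cut-free sequent proof with atomic axioms is already at hand.
Properties (a)--(f) have the shapes of the usual one-sided sequent rules, so
their proofs compute the weights and the linear proof in one pass over it.

\end{document}
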